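# A short proof of the K-theoretic realization of the affine iquantum group of type $\mathrm{AIII}_{2n}^{(\tau)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Su and Xu constructed a homomorphism from the quasi-split affine iquantum group of type $\mathrm{AIII}_{2n}^{(\tau)}$ to the equivariant K-theory of a Steinberg variety of type C. We give a short proof of their theorem that covers every defining relation. The quadratic relations follow from one multiplier formula and one partial fraction expansion. The Serre relations then follow by inspecting an extreme power of $q$. No product of three currents is evaluated.

## 1. Introduction

**Known results.** Ginzburg and Vasserot [GV, V] realized quantum loop algebras of type A in the equivariant K-theory of Steinberg varieties. For $N$-step isotropic flags in a symplectic space one obtains affine iquantum groups instead. Su and Wang [SW] proved this for even $N$, and Luo, Su and Xu [LSX] for odd $N$. Luo, Xu and Yang [LXY] gave a three-parameter version, again by checking the defining relations.

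The proof in [LSX] refers to the computations of [SW] for all but two relations. Its hardest step is the inhomogeneous Serre relation, (R6) below. Three triple products of currents are expanded, the terms are sorted by coincidences among the summation indices, and seven surviving sums are recombined by rational function identities. This is carried out for one of the two middle nodes.

Two recent papers treat such relations in other settings. Shen, Su, Wang and Xiong [SSWX, Appendix A] use the quadratic relations in verifying the Serre relations for difference operators on Coulomb branches. Appel, Li, Przeździecki and Vlaar [ALPV] construct modules from the Drinfeld coaction of Lu and Pan, which they reprove by checking all the relations. We use none of these results.

**What is new.** The theorem is due to Luo, Su and Xu. Our contribution is a simpler proof.

1. One argument proves all the Serre relations. The quadratic relations show that the difference of the two sides is killed by $L=w_1+w_2-[2]z$. After rescaling the variables, this difference is a Laurent polynomial in $q$, and an extreme coefficient of $L$ in $q$ is a unit. So the difference is zero.
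2. The exchange relations at all nodes come from a single formula, (6). The extra factor specific to type C is symmetric in the two currents, so it cancels.
3. The geometric classes are computed for all nodes at once, without Weyl group cosets.

Fixed-point localization and delta-function formulas for currents are standard [V, CG]. Reducing Serre relations by means of quadratic ones is also a known idea [D, LW, SSWX]; in particular, recursions of the type (11) were used by Lu and Wang [LW]. To my knowledge, the cancellation of $L$ by degree in $q$ is new.

We use only the presentation that defines the generators and general facts about algebraic groups and equivariant K-theory. We do not revisit the surjectivity theorem of [LSX], its applications, or the type D appendix.

## 2. The theorem

Fix $n,d\ge1$ and put $N=2n+1$. Indices $i,j$ run over $1,\dots,2n$. Let $\tau i=N-i$, and let $(c_{ij})$ be the Cartan matrix of type $A_{2n}$. Put
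$$[2]=q+q^{-1},\qquad \delta(t)=\sum_{r\in\mathbb Z}t^r,\qquad \phi(t)=\frac{q-q^{-1}t}{1-t},$$
and $\operatorname{Sym}f(w_1,w_2)=f(w_1,w_2)+f(w_2,w_1)$.

### The algebra

We use the Drinfeld presentation of [LPWZ], as stated in [LSX, Theorem 4.1], writing $q$ for $v$. The $\mathbb C(q)$-algebra $\widetilde{\mathbf U}^\imath$ is generated by $C^{\pm1}$, $K_i^{\pm1}$ and the coefficients of
$$B_i(z)=\sum_{r\in\mathbb Z}B_{i,r}z^r,\qquad \Theta_i(z)=1+(q-q^{-1})\sum_{m\ge1}\Theta_{i,m}z^m .$$
Write $\Psi_i(z)=K_{\tau i}\Theta_i(z)$, $\Delta(z)=\delta(Cz)$, and
$$Q_{ij}(z,w)=(q^{c_{ij}}z-w)B_i(z)B_j(w)+(q^{c_{ij}}w-z)B_j(w)B_i(z),$$
$$S_{ij}=\operatorname{Sym}\big(B_i(w_1)B_i(w_2)B_j(z)-[2]B_i(w_1)B_j(z)B_i(w_2)+B_j(z)B_i(w_1)B_i(w_2)\big).$$
The defining relations are as follows. Each $1/(1-a)$ in them means $\sum_{k\geq 0} a^k$.

**(R1)** $C$ is central, the $K_i$ and $\Theta_{j,m}$ all commute, and $K_iB_j(w)=q^{c_{\tau i,j}-c_{ij}}B_j(w)K_i$.

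**(R2)** For all $i,j$,
$$B_j(w)\Theta_i(z)=\frac{(1-q^{c_{ij}}z/w)(1-q^{-c_{\tau i,j}}Czw)}{(1-q^{-c_{ij}}z/w)(1-q^{c_{\tau i,j}}Czw)}\,\Theta_i(z)B_j(w).$$

**(R3)** If $c_{ij}=0$, then
$$[B_i(z),B_j(w)]=\delta_{j,\tau i}\,\frac{\Delta(zw)}{q-q^{-1}}\big(\Psi_i(z)-\Psi_j(w)\big).$$

**(R4)** If $c_{ij}\ne0$, then
$$Q_{ij}(z,w)=\delta_{j,\tau i}\,\frac{\Delta(zw)}{1-q^2}\big((w-qz)\Psi_i(z)+(z-qw)\Psi_j(w)\big).$$

**(R5)** If $c_{ij}=-1$ and $j\ne\tau i$, then $S_{ij}=0$.

**(R6)** If $c_{ij}=-1$ and $j=\tau i$, then $(q-q^{-1})S_{ij}=[2]\operatorname{Sym}\big(\Delta(w_2z)(Y_\infty+Y_0)\big)$, where
$$Y_\infty=(1-qz/w_2)\left(\frac{\Psi_j(z)B_i(w_1)}{1-q^2w_1/w_2}-\frac{q^{-1}B_i(w_1)\Psi_j(z)}{1-q^{-2}w_1/w_2}\right),$$
$$Y_0=\frac{z-qw_2}{w_1}\left(\frac{q\,B_i(w_1)\Psi_i(w_2)}{1-q^2w_2/w_1}-\frac{q^{-2}\Psi_i(w_2)B_i(w_1)}{1-q^{-2}w_2/w_1}\right).$$

The list in [LSX] also includes $Q_{ij}=0$ for $c_{ij}=0$, $j\neq\tau i$. This is (R3) multiplied by $z-w$.

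### The geometric classes

Let $V$ be a complex symplectic space of dimension $2d$, and put $G=\mathrm{Sp}(V)$ and $\mathbf G=G\times\mathbb C^*$. Let $\mathscr F$ be the variety of flags $0=V_0\subseteq\dots\subseteq V_N=V$ with $V_k^\perp=V_{N-k}$. Put $v_k=\dim V_k/V_{k-1}$. The group $\mathbb C^*$ acts on the fibres of $T^*\mathscr F$ with weight $q^{-2}$.

Let $\mathcal N$ be the nilpotent cone of $G$. The Steinberg variety $Z=T^*\mathscr F\times_{\mathcal N}T^*\mathscr F$ is the union of the conormal bundles $Z_{\mathcal O}$ of the finitely many $G$-orbits $\mathcal O\subset\mathscr F^2$. Its complexified K-group $K^{\mathbf G}(Z)$ is an algebra under convolution. It acts on the K-group $\mathbf P=K^{\mathbf G}(\mathscr F)$ of the zero section.

If $\mathcal O$ is a union of closed orbits, we regard a class on $\mathcal O$ as a class on $Z$ by pulling it back to $Z_{\mathcal O}$ and pushing forward. We write $T_p$ for the relative tangent bundle of the first projection $p:\mathcal O\to\mathscr F$.

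Let $\mathcal O_i$ consist of the pairs $(V_\bullet,V'_\bullet)$ such that $V_i'$ is a hyperplane in $V_i$ and $V'_k=V_k$ for $k\ne i,\tau i$. It is a union of closed orbits, and $p$ identifies it with the bundle of hyperplanes in $V_i/V_{i-1}$. This holds for $i=n+1$ too, because every hyperplane in a symplectic space is coisotropic. On $\mathcal O_i$ define
$$\mathscr B_{i,r}=(-q)^{1-v_i}\det T_p^*\otimes(V_i/V_i')^{\otimes r},\qquad \hat B_i(z)=\sum_{r\in\mathbb Z}q^{ir}\mathscr B_{i,r}z^r .$$

Let $X_k$ be the set of K-theoretic Chern roots of $V_k/V_{k-1}$. On the diagonal of $\mathscr F^2$ define $\hat K_i=q^{v_{i+1}-v_i+\delta_{i,n}}$ and
$$\hat\Psi_i(z)=\phi(q^{2i}z^2)^{\delta_{i,n+1}}\prod_{y\in X_i}\phi(q^iyz)\prod_{y\in X_{i+1}}\phi\Big(\frac1{q^iyz}\Big).\tag{1}$$
Since $\phi(0)=q$ and $\phi(\infty)=q^{-1}$, we have $\hat\Psi_i(0)=\hat K_{\tau i}$. Let $\hat\Theta_i(z)$ be the expansion of $\hat K_{\tau i}^{-1}\hat\Psi_i(z)$ at $z=0$. These are the classes of [LSX, §3], where $\phi(t)$ is written $\theta_1(q/t)$.

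**Theorem** ([LSX, Theorems 4.3 and 4.4]). *The assignment*
$$C\mapsto q^N,\qquad K_i\mapsto\hat K_i,\qquad \Theta_i(z)\mapsto\hat\Theta_i(z),\qquad B_i(z)\mapsto\hat B_i(z)$$
*extends to a $\mathbb C(q)$-algebra homomorphism*
$$\widetilde{\mathbf U}^\imath\longrightarrow K^{\mathbf G}(Z)\otimes_{\mathbb C[q^{\pm1}]}\mathbb C(q).$$
*In particular, it defines a representation on $\mathbf P\otimes_{\mathbb C[q^{\pm1}]}\mathbb C(q)$.*

Thus $B_{i,r}\mapsto q^{ir}\mathscr B_{i,r}$. The factor $q^{ir}$ is not printed in [LSX, Theorem 4.4], but it is present in Theorem 4.3 there, from which Theorem 4.4 is deduced.

## 3. Reduction to matrices

Let $T\subset G$ be a maximal torus and put $\mathbf T=T\times\mathbb C^*$. Let $X=\{x_1^{\pm1},\dots,x_d^{\pm1}\}$ be the set of weights of $V$. Put $\Bbbk=\mathbb C(x_1,\dots,x_d)$ and $\mathbb F=\Bbbk(q)$.

A $T$-fixed flag assigns the colour $k$ to the weights of $V_k/V_{k-1}$. This identifies the $\mathbf T$-fixed points of $T^*\mathscr F$ with the set $\Lambda$ of *colourings*
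$$\lambda:X\to\{1,\dots,N\},\qquad\lambda(x)+\lambda(x^{-1})=N+1 .$$
At $\lambda$, the Chern roots become $X_k=X_k(\lambda)=\lambda^{-1}(k)$. Note that $X_{\tau i}=X_{i+1}^{-1}$.

If $\lambda(x)=i\le 2n$, the *move at $x$* changes the colour of $x$ from $i$ to $i+1$, and that of $x^{-1}$ from $\tau i+1$ to $\tau i$. Call the resulting colouring $\lambda^x$. Let $b_{i,x}$ be the $\Lambda\times\Lambda$ matrix whose only nonzero entries are
$$(b_{i,x})_{\lambda,\lambda^x}=\prod_{y\in X_i(\lambda)\setminus\{x\}}\phi(y/x)\qquad\text{for }\lambda(x)=i.\tag{2}$$

**Lemma 1.** *There is an injective algebra homomorphism $\rho:K^{\mathbf G}(Z)\otimes_{\mathbb C[q^{\pm1}]}\mathbb C(q)\to\operatorname{Mat}_\Lambda(\mathbb F)$ that sends each class on the diagonal to the diagonal matrix of its values at the fixed points, and satisfies*
$$\rho\big(\hat B_i(z)\big)=\sum_{x\in X}\delta(q^ixz)\,b_{i,x}.\tag{3}$$

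*Proof.* For a $\mathbf T$-module $E$, put $e(E)=\prod(1-\chi^{-1})$, the product being over its weights $\chi$. Besides the Thom isomorphism and the exact sequence of a closed subvariety, we use two standard facts [CG, Chapter 5; Th].

* *Localization.* If a $\mathbf T$-variety $Y$ has finitely many fixed points, their skyscraper sheaves form a basis of $K^{\mathbf T}(Y)\otimes_{R(\mathbf T)}\mathbb F$.
* *Koszul formula.* If a class $\mathscr K$ is pushed forward along a closed embedding of smooth varieties, its fibre at a fixed point $y$ of the subvariety is $\mathscr K|_y\cdot e(\text{normal space at }y)$.

Put $e_\lambda=e(T_\lambda\mathscr F)$ and $e'_\lambda=e(q^{-2}T^*_\lambda\mathscr F)$. Define
$$\rho(\kappa)_{\lambda\mu}=\kappa|_{(\lambda,\mu)}\big/(e'_\lambda e_\mu),$$
where the fibre is taken in $(T^*\mathscr F)^2$. By the Koszul formula, the skyscraper classes satisfy $[\lambda,\mu]\star[\mu',\nu]=\delta_{\mu\mu'}e_\mu e'_\mu[\lambda,\nu]$, and $\rho[\lambda,\mu]$ is $e_\lambda e'_\mu$ times the matrix unit at $(\lambda,\mu)$. So $\rho$ is an algebra isomorphism $K^{\mathbf T}(Z)\otimes\mathbb F\to\operatorname{Mat}_\Lambda(\mathbb F)$.

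For injectivity, let $Y\subseteq Z$ be the preimage of a closed $G$-stable subset of $\mathscr F^2$. We show that $K^{\mathbf G}(Y)\to K^{\mathbf T}(Y)\otimes\mathbb F$ is injective, by induction on the number of orbits. Let $\mathcal O=G/H$ be an open orbit of that subset. We may take $H$ to be an intersection of two parabolic subgroups containing $T$, so $H$ is connected [B, 14.22]. Hence $K^{\mathbf G}(Z_{\mathcal O})=R(H\times\mathbb C^*)$ embeds in $R(\mathbf T)$ by restriction to a fixed point. A class in the kernel therefore vanishes on $Z_{\mathcal O}$, and so comes from a class on $Y\setminus Z_{\mathcal O}$. By localization, that class lies in the corresponding kernel, so it is zero by induction. Injectivity persists after tensoring with $\mathbb C(q)$.

Finally, let $\mathscr K$ be a class on a closed orbit $\mathcal O$. At a fixed point $(\lambda,\mu)\in\mathcal O$, the normal space of $Z_{\mathcal O}$ has character $(T_\mu\mathscr F-T_p)+q^{-2}(T^*_\lambda\mathscr F+T_p^*)$. Thus
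$$\rho(\mathscr K)_{\lambda\mu}=\mathscr K|_{(\lambda,\mu)}\prod_{\chi\text{ weight of }T_p^*}\frac{1-q^2\chi^{-1}}{1-\chi},$$
and the entries outside $\mathcal O$ vanish. For the diagonal, $T_p=0$. The fixed points of $\mathcal O_i$ are the pairs $(\lambda,\lambda^x)$ with $x\in X_i(\lambda)$. There $V_i/V_i'$ has weight $x$, and $T_p^*$ has the weights $y/x$ for $y\in X_i\setminus\{x\}$. The twist $(-q)^{1-v_i}\det T_p^*$ multiplies each factor by $-q^{-1}\chi$, which turns it into $\phi(\chi)$. So $\rho(\mathscr B_{i,r})=\sum_x x^rb_{i,x}$. ∎

The same calculation with skyscrapers shows that $\kappa$ acts on $f\in\mathbf P$ by applying $\rho(\kappa)$ to the vector $(f|_\lambda)_\lambda$. So the action on $\mathbf P$ is given by the explicit operators of [LSX, §3.2].

It remains to prove (R1)–(R6) for the matrices (1) and (3), with $C=q^N$. From now on we drop the hats and $\rho$.

## 4. The relations (R1)–(R4)

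Put
$$z^*=\frac1{Cz},\qquad g_{ij}(z,w)=\frac{w-q^{c_{ij}}z}{q^{c_{ij}}w-z}.$$
Let $a_i(z)$ be the diagonal matrix with entries $\prod_{y\in X_i(\lambda)}\phi(q^iyz)$. Then (1) reads
$$\Psi_i(z)=\phi(q^{2i}z^2)^{\delta_{i,n+1}}\,a_i(z)\,a_{\tau i}(z^*).\tag{4}$$

**Lemma 2.** *Let $y\in X$ and $w=1/(q^jy)$.*

*(a) As rational functions of $z$, we have $b_{j,y}\Psi_i(z)=g_{ij}(z,w)\,g_{\tau i,j}(z^*,w)\,\Psi_i(z)b_{j,y}$.*

*(b) If $x\in X\setminus\{y^{\pm1}\}$ and $z=1/(q^ix)$, then $b_{j,y}b_{i,x}=g_{ij}(z,w)\,b_{i,x}b_{j,y}$.*

*Proof.* Put $f_{ij}(z,w)=\phi(q^{i-j}z/w)^{\delta_{i,j+1}-\delta_{ij}}$. Then
$$f_{ij}(z,w)/f_{ji}(w,z)=g_{ij}(z,w).\tag{5}$$
Indeed, for $j=i$ and $j=i-1$ this says
$$\frac{\phi(w/z)}{\phi(z/w)}=\frac{w-q^2z}{q^2w-z},\qquad \phi(qz/w)=\frac{qw-z}{w-qz}.$$
The case $j=i+1$ follows by inverting both sides. In all other cases both sides are $1$.

Consider the move at an element $y$ of colour $j$. The change of colour of $y$ multiplies the entry of $a_i(z)$ by $f_{ij}(z,w)$. The change of colour of $y^{-1}$ divides it by
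$$\phi(q^{i+j}zw)^{\delta_{i+j,N+1}-\delta_{i+j,N}}=f_{j,\tau i}(w,z^*).$$
So the move multiplies that entry by
$$m_{ij}(z,w)=\frac{f_{ij}(z,w)}{f_{j,\tau i}(w,z^*)},\tag{6}$$
and the denominator is symmetric under $(i,z)\leftrightarrow(j,w)$.

(a) By (4), the move multiplies the entry of $\Psi_i(z)$ by $m_{ij}(z,w)\,m_{\tau i,j}(z^*,w)$. By (5), this equals $g_{ij}(z,w)\,g_{\tau i,j}(z^*,w)$.

(b) The moves at $x$ and $y$ commute. Both products are supported on the entries $(\lambda,(\lambda^{x})^y)$ with $\lambda(x)=i$ and $\lambda(y)=j$. The entry (2) is that of $a_i(z)$ with the factor of $x$ omitted. Put $\beta=(b_{i,x})_{\lambda,\lambda^x}(b_{j,y})_{\lambda,\lambda^y}$. Then $b_{j,y}b_{i,x}$ has entry $\beta\, m_{ij}(z,w)$, and $b_{i,x}b_{j,y}$ has entry $\beta\, m_{ji}(w,z)$. The denominators in (6) agree, so (5) gives the claim. ∎

### Proof of (R1) and (R2)

Diagonal matrices commute. The factor in Lemma 2(a) is $q^{c_{\tau i,j}-c_{ij}}$ times the fraction in (R2). Expand the identity of Lemma 2(a) at $z=0$, multiply by $\delta(q^jyw)$, and sum over $y$. The constant term in $z$ is the relation between $K_{\tau i}$ and $B_j(w)$ in (R1). Cancelling $K_{\tau i}$ then gives (R2).

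### Proof of (R3) and (R4)

By (3), the left side of each relation is a sum over pairs $(x,y)\in X^2$. The summand contains $\delta(q^ixz)\delta(q^jyw)$, so in it we may put $z=1/(q^ix)$ and $w=1/(q^jy)$.

* If $y\ne x^{\pm1}$, the summand vanishes by Lemma 2(b).
* If $y=x$, the product $b_{i,x}b_{j,x}$ vanishes unless $j=i+1$. In that case its coefficient $q^{-1}z-w$ vanishes. The product in the other order is treated symmetrically.
* If $y=x^{-1}$, both products vanish unless $j=\tau i$.

This proves both relations for $j\ne\tau i$.

Now let $j=\tau i$. The relations are symmetric under $(i,z)\leftrightarrow(j,w)$, so assume $i\le n$. For $w=z^*$, formula (4) gives the identity of rational functions
$$\Psi_j(w)=\phi(qw/z)^{\delta_{i,n}}\,\Psi_i(z),\qquad\text{where }\ \phi(qw/z)=\frac{qz-w}{z-qw}.\tag{7}$$
For a rational function $f$ of one variable, let $\langle f\rangle$ be its expansion at $0$ minus its expansion at $\infty$. This operation commutes with multiplication by Laurent polynomials. Put $\eta=1$ if $i<n$, and $\eta=z-q^{-1}w$ if $i=n$. By (7), the right side of (R3), respectively (R4), is
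$$\eta\,\Delta(zw)\,\frac{\langle\Psi_i(z)\rangle}{q-q^{-1}}.\tag{8}$$

On the left only the pairs $(x,x^{-1})$ remain. Their two moves undo each other, so the left side is diagonal. Fix $\lambda$, and for $x\in X_i\cup X_{i+1}$ put
$$r_x=\prod_{y\in X_i\setminus\{x\}}\phi(y/x)\prod_{y\in X_{i+1}\setminus\{x\}}\phi(x/y).$$
By (2) and $X_j=X_{i+1}^{-1}$, the nonzero entries at $(\lambda,\lambda)$ are
$$(b_{i,x}b_{j,x^{-1}})_{\lambda\lambda}=\phi(x^2)^{\delta_{i,n}}r_x\quad(x\in X_i),\qquad (b_{j,x^{-1}}b_{i,x})_{\lambda\lambda}=r_x\quad(x\in X_{i+1}).$$
The extra factor occurs because the move at $x$ adds $x^{-1}$ to $X_{i+1}$ exactly when $i=n$. In that case $x^2=qw/z$, so $(q^{-1}z-w)\phi(x^2)=\eta$, while $q^{-1}w-z=-\eta$. For every $i\le n$, the left side therefore has entry
$$\eta\,\Delta(zw)\Big(\sum_{x\in X_i}r_x\,\delta(q^ixz)-\sum_{x\in X_{i+1}}r_x\,\delta(q^ixz)\Big).\tag{9}$$
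On the other hand, $\phi(t^{\pm1})=q^{\mp1}\pm(q-q^{-1})/(1-t)$. The poles of (1) are simple, so its partial fraction expansion is
$$\frac{\Psi_i(z)_{\lambda\lambda}}{q-q^{-1}}=\text{constant}+\sum_{x\in X_i}\frac{r_x}{1-q^ixz}-\sum_{x\in X_{i+1}}\frac{r_x}{1-q^ixz}.\tag{10}$$
Since $\langle1/(1-t)\rangle=\delta(t)$, the expressions (8) and (9) agree.

## 5. The Serre relations

Fix $i,j$ with $c_{ij}=-1$, and put
$$L=w_1+w_2-[2]z,\qquad s_k=q^iw_k,\qquad t=q^jz .$$
Call a formal series *$q$-finite* if it is a finite sum $\sum_m q^mD_m$, where each $D_m$ is a series in $s_1^{\pm1},s_2^{\pm1},t^{\pm1}$ with coefficients in $\operatorname{Mat}_\Lambda(\Bbbk)$. The entries (2) lie in $\Bbbk[q^{\pm1}]$. So $B_i(w_k)$, $B_j(z)$ and $S_{ij}$ are $q$-finite, by (3).

**Lemma 3.** *If $D$ is $q$-finite and $LD=0$, then $D=0$.*

*Proof.* Put $\varepsilon=i-j=\pm1$. Then $q^iL=s_1+s_2-t-q^{2\varepsilon}t$. If $D\ne0$, choose $m$ with $D_m\ne0$ and $\varepsilon m$ maximal. The coefficient of $q^{m+2\varepsilon}$ in $q^iLD$ is $-tD_m\neq0$. ∎

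Write $A_k=B_i(w_k)$ and $Q_k=Q_{ij}(w_k,z)$ for $k=1,2$, and put $B=B_j(z)$ and $Q_0=Q_{ii}(w_1,w_2)$. The following identity holds in any associative algebra:
$$L\,S_{ij}=[2]\operatorname{Sym}(A_1Q_2-qQ_2A_1)+q^{-2}Q_0B-BQ_0.\tag{11}$$
Both sides are symmetric in $w_1,w_2$, so it suffices to compute three coefficients on the right:
$$\begin{aligned}
A_1A_2B:&\quad [2](q^{-1}w_2-z)+q^{-2}(q^2w_1-w_2)=L,\\
A_1BA_2:&\quad [2](q^{-1}z-w_2)-q[2](q^{-1}w_1-z)=-[2]L,\\
BA_1A_2:&\quad -q[2](q^{-1}z-w_1)-(q^2w_1-w_2)=L.
\end{aligned}$$
For our matrices $Q_0=0$ by (R4), since $\tau i\neq i$.

### Proof of (R5)

Here also $Q_1=Q_2=0$ by (R4). So $LS_{ij}=0$ by (11), and $S_{ij}=0$ by Lemma 3.

### Proof of (R6)

Here $\{i,j\}=\{n,n+1\}$, in either order. Let $R$ be the right side of (R6). By Lemma 3, it suffices to show that $R$ is $q$-finite and that $LR=(q-q^{-1})LS_{ij}$.

Because of the factor $\Delta(w_2z)$, we may put $z=w_2^*$ in $Y_0$ and $Y_\infty$. In the summand $\delta(q^ixw_1)b_{i,x}$ of $B_i(w_1)$, we may also put $w_1=1/(q^ix)$. We then have rational functions of $w_2$ alone, expanded at $0$ in $Y_0$ and at $\infty$ in $Y_\infty$. By (7), for either order of $i,j$,
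$$P:=(z-qw_2)\Psi_i(w_2)=-(w_2-qz)\Psi_j(z).$$
So (R4) says $(1-q^2)Q_2=\Delta(w_2z)\langle P\rangle$. Substituting $P$ into $Y_0$ and $Y_\infty$ gives
$$R=[2]\operatorname{Sym}\Big(\Delta(w_2z)\sum_{x\in X}\delta(q^ixw_1)\langle U_x\rangle\Big),\qquad U_x=\frac{q\,b_{i,x}P}{w_1-q^2w_2}+\frac{P\,b_{i,x}}{w_2-q^2w_1}.\tag{12}$$

*The series $R$ is $q$-finite.* By (1), the entries of $P$ are products of factors in $\Bbbk(s_2)[q^{\pm1}]$. The element $x$ has colour $i+1$ after its move and colour $i$ before it. So the nonzero entries of $b_{i,x}P$ contain the factor $\phi(w_1/w_2)$, and those of $Pb_{i,x}$ contain $\phi(w_2/w_1)$. These factors cancel the denominators in (12):
$$\frac{q\,\phi(w_1/w_2)}{w_1-q^2w_2}=\frac1{w_1-w_2}=-\frac{q\,\phi(w_2/w_1)}{w_2-q^2w_1}.$$
Since $w_1-w_2=q^{-i}(x^{-1}-s_2)$, the entries of $U_x$ lie in $\Bbbk(s_2)[q^{\pm1}]$. The other series in (12) are $\delta(s_2t)$ and $\delta(xs_1)$. Hence $R$ is $q$-finite.

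*Multiplication by $L$.* Lemma 2(a) gives $b_{i,x}P=g_{ii}(w_2,w_1)\,g_{ji}(z,w_1)\,Pb_{i,x}$, that is,
$$\frac{w_1-qz}{w_1-q^2w_2}\,b_{i,x}P+\frac{qw_1-z}{w_2-q^2w_1}\,Pb_{i,x}=0 .$$
We also have
$$qL=[2](w_1-qz)-q^{-1}(w_1-q^2w_2),\qquad L=[2](qw_1-z)+(w_2-q^2w_1).$$
Together these give $LU_x=Pb_{i,x}-q^{-1}b_{i,x}P$. As $L$ is symmetric in $w_1,w_2$, we obtain from (12) and then (11)
$$LR=(1-q^2)[2]\operatorname{Sym}(Q_2A_1-q^{-1}A_1Q_2)=(q-q^{-1})LS_{ij}.$$
This proves (R6).

All the defining relations hold for the matrices, so the theorem follows from Lemma 1. ∎
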